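\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{subsection}
\numberwithin{equation}{subsection}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\TM}{\overline{X}}

\begin{document}
\title{Exact constants and ranges for the trimmed mean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the worst-case deviations of the trimmed mean over all distributions with finite variance. We prove an explicit finite-sample tail bound for every trimming parameter $k$ and show that three-point laws attain it asymptotically. At confidence $1-\alpha$, with $1\ll\log(1/\alpha)\ll n$, the best choice is $k\approx0.289\log(1/\alpha)$ and the error is $(1.5526\ldots+o(1))\,\sigma\sqrt{\log(1/\alpha)/n}$. Thus the trimmed mean misses the Gaussian constant $\sqrt2$, but by less than ten percent. Under a bound on the $p$-th moment, we find the exact range, including its logarithmic factor, in which the tails of the trimmed mean are asymptotically Gaussian. Under adversarial contamination at any fixed level $\epsilon<1/2$, we show that it attains the optimal asymptotic error $\sigma\sqrt{2\epsilon/(1-2\epsilon)}$.
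\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be i.i.d.\ with mean $\mu$ and variance $\sigma^2<+\infty$, and let $X_{(1)}\le\dots\le X_{(n)}$ be their order statistics. For an integer $0\le k<n/2$, the trimmed mean is
\[\TM_{n,k}:=\frac1{n-2k}\sum_{i=k+1}^{n-k}X_{(i)}.\]
Oliveira, Orenstein and Rico \cite{OOR} proved that this estimator is sub-Gaussian, that its tails are close to Gaussian tails under higher moments, and that it has the optimal order of error under contamination. Their results leave open the best constants and ranges. We obtain the following answers.
\begin{itemize}
\item[\S\ref{sub:sg}] Under finite variance alone, we find the exact sub-Gaussian constant of $\TM_{n,k}$ as a function of $k$, and the best $k$. This is the main result.
\item[\S\ref{sub:clt}] Under a $p$-th moment bound, we find the largest range of the ratio-type Gaussian approximation.
\item[\S\ref{sub:cont}] Under contamination and finite variance, the trimmed mean is asymptotically minimax, constant included.
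\end{itemize}

\subsection{The sub-Gaussian constant}\label{sub:sg}

Theorem 1.1.1 of \cite{OOR} states that, for $k=\lceil x^2/2\rceil$ and $x^2+2\le n/(1+\sqrt2)^2$,
\begin{equation}\label{eq:OOR}
\Pr{|\TM_{n,k}-\mu|>\frac{(c_1+c_2x)\,\sigma}{\sqrt n}}\le4e^{-x^2/2},
\end{equation}
with $c_1=8+3\sqrt2\approx12.24$ and $c_2=4+4\sqrt2\approx9.66$. No estimator can have $c_2<1$ \cite{Catoni}, and the estimator of Lee and Valiant \cite{LV} has $c_2=1+o(1)$. The trimmed mean has $c_2=1+o(1)$ for each fixed law, and uniformly under a higher moment bound \cite[Theorem 1.1.2]{OOR}. One would like to know whether this holds uniformly under finite variance, and if not, what the true constant is.

The answer is expressed through the functions
\[\Lambda(y):=\frac{4(e^y-1-y)}{y^2}\quad(\Lambda(0):=2),\qquad g(\lambda):=\log\frac{\lambda}{\lambda-1}\quad(\lambda>1),\]
and
\[D(\ell):=\begin{cases}\text{the root $w>1$ of }w-1-\log w=\ell,&0<\ell<1-\log2,\\[2pt]
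\displaystyle\max_{y\ge0}\ \Lambda(y)\bigl(\ell-y+g(\Lambda(y))\bigr),&\ell\ge1-\log2.\end{cases}\]
We will see that $D(\ell)=2\ell+2\log2$ when $1-\log2\le\ell\le4-\log2$.

\begin{theorem}[Proof in \S\ref{sub:upper}]\label{thm:main}
Let $1\le k<n/2$ and $x>0$, and suppose that $A:=k\,D(x^2/2k)<n$. Then
\[\Pr{\TM_{n,k}-\mu>\sigma\sqrt{\frac{A}{n-A}}}\le9\,e^{-x^2/2},\]
and the same bound holds for $\mu-\TM_{n,k}$.
\end{theorem}

The function $D$ cannot be lowered at any point. To state this, let $r_{n,k}(\alpha)$ be the infimum of the $r>0$ such that $\Pr{|\TM_{n,k}-\mu|>r\sigma}\le\alpha$ for every law with finite variance. Let $y_*=0.5358\ldots$ be the unique positive root of
\[4(e^y-1-y)(1-e^{-y})=y^2,\qquad\text{and set}\quad C_*:=(1-e^{-y_*})^{-1/2}=1.5526\ldots\]

\begin{theorem}[Proof in \S\ref{sub:lower}]\label{thm:sharp}
Suppose $L_n:=\log(1/\alpha_n)\to+\infty$, $L_n=o(n)$, $0\le k_n<n/2$ and $L_n/k_n\to\ell\in[0,+\infty]$. Then
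\[\sqrt{\frac n{L_n}}\;r_{n,k_n}(\alpha_n)\longrightarrow\begin{cases}\sqrt{D(\ell)/\ell},&0<\ell<+\infty,\\+\infty,&\ell\in\{0,+\infty\}.\end{cases}\]
The limit has minimum $C_*$, attained only at one point $\ell_*=3.455\ldots$ Consequently,
\[\min_{0\le k<n/2}r_{n,k}(\alpha_n)=(C_*+o(1))\sqrt{\frac{\log(1/\alpha_n)}n}.\]
\end{theorem}

In the notation of (\ref{eq:OOR}), the best constant available to the trimmed mean is therefore $c_2=C_*/\sqrt2\approx1.098$. The choice $k=\lceil x^2/2\rceil$ has exact constant $\sqrt{1+\log2}\approx1.301$. The next result is simpler to apply, and has the same prefactor as (\ref{eq:OOR}).

\begin{theorem}[Proof in \S\ref{sub:upper}]\label{thm:explicit}
Let $1\le k<n/2$ and $x>0$ satisfy $k-\sqrt{k/\pi}\ge x^2/6$ and $A:=x^2+2k\log2<n$. Then
\[\Pr{|\TM_{n,k}-\mu|>\sigma\sqrt{\frac A{n-A}}}\le4\,e^{-x^2/2}.\]
In particular, (\ref{eq:OOR}) holds in its whole range with $c_1=1.4$ and $c_2=1.55$.
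\end{theorem}

\begin{remark}
The upper bounds above are non-asymptotic, but their optimality is asymptotic. We do not claim that the prefactors are best possible, or that the radius is exact when $k$ is bounded or $\log(1/\alpha)$ is proportional to $n$.
\end{remark}

\subsection{The range of Gaussian approximation}\label{sub:clt}

For $p>2$ and $\kappa\ge1$, let $\mathcal P_{p,\kappa}$ be the set of laws with $\sigma>0$ and $\Ex{|X_1-\mu|^p}\le(\kappa\sigma)^p$. Let $\Phi$ be the standard Gaussian c.d.f., and put $\hat\sigma^2_{n,k}:=(n-2k)^{-1}\sum_{i=k+1}^{n-k}(X_{(i)}-\TM_{n,k})^2$. Theorem 1.2.1 of \cite{OOR} gives a ratio-type Gaussian approximation on $\mathcal P_{p,\kappa}$ for $x\ll n^{(p-2)/(14p-16)}$, with $k$ at least of order $x^2$. We allow smaller $k$ and larger $x$.

\begin{theorem}[Proof in \S\ref{sub:cltproof}]\label{thm:clt}
For each $p>2$ there is $C=C(p)$ with the following property. Suppose the law of $X_1$ is in $\mathcal P_{p,\kappa}$, $2\le k<n/2$, $0\le x\le\sqrt{k\log k}$, and
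\[\gamma:=\kappa\,(1+x)\,\frac{k^{1-1/p}}{n^{1/2-1/p}}\le\frac1C.\]
Then, both for $s=\sigma$ and for $s=\hat\sigma_{n,k}$,
\begin{equation}\label{eq:ratio}
\left|\frac{\Pr{\TM_{n,k}-\mu>xs/\sqrt n}}{1-\Phi(x)}-1\right|\le C\gamma,
\end{equation}
and likewise for the left tail. Moreover, $\Pr{\hat\sigma_{n,k}>(1+C\gamma)\sigma}\le C\gamma\,(1-\Phi(x))$.
\end{theorem}

No choice of $k$ gives a wider range than this theorem does.

\begin{theorem}[Proof in \S\ref{sub:rangeproof}]\label{thm:range}
Fix $p>2$, $\kappa>1$ and a sequence $x_n\ge0$. There are integers $0\le k_n<n/2$ for which the left side of (\ref{eq:ratio}), with $s=\sigma$ and $k=k_n$, tends to $0$ uniformly over $\mathcal P_{p,\kappa}$ and $x\in[0,x_n]$, if and only if
\[x_n=o(R_n),\qquad R_n:=n^{\frac{p-2}{6p-4}}(\log n)^{\frac{p-1}{3p-2}}.\]
\end{theorem}

For $p=4$ the exponent of $n$ improves from $1/20$ to $1/10$. As $p\to+\infty$, it tends to Cram\'er's exponent $1/6$ instead of $1/14$.

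\subsection{Contaminated samples}\label{sub:cont}

An $\epsilon$-contamination of the sample is obtained by changing at most $\epsilon n$ of its entries arbitrarily. Write $\overline{X^\epsilon}_{n,k}$ for its trimmed mean. Theorem 1.3.1 of \cite{OOR} bounds the error under general moment assumptions, up to an unspecified constant. Under finite variance we identify the constant.

\begin{theorem}[Proof in Section \ref{sec:cont}]\label{thm:cont}
Let $0<\epsilon<1/2$.
\begin{enumerate}
\item Let $x>0$ and let $j\ge1$ be an integer with $j-\sqrt{j/\pi}\ge x^2/6$. Put $k:=\lfloor\epsilon n\rfloor+j$, $m:=2\lfloor\epsilon n\rfloor+j$ and $A:=m+x\sqrt m+x^2$. If $k<n/2$ and $A<n$, then with probability at least $1-4e^{-x^2/2}$ every $\epsilon$-contamination satisfies
\[|\overline{X^\epsilon}_{n,k}-\mu|\le\sigma\sqrt{A/(n-A)}.\]
For fixed $\epsilon$ and $j=o(n)$, this radius tends to $\sigma\sqrt{2\epsilon/(1-2\epsilon)}$.
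\item If $r<\sqrt{2\epsilon/(1-2\epsilon)}$, then any estimator has error larger than $r\sigma$ with probability at least $1/2-o(1)$, for some law and some $\epsilon$-contamination.
\end{enumerate}
\end{theorem}

\subsection{Main ideas and their origins}

The idea of conditioning on order statistics, so that the remaining points are i.i.d., comes from \cite{OOR}. That paper restricts the order statistics to a good event and applies Bernstein's inequality. We instead condition on one order statistic, choose a Chernoff parameter depending on its value, and integrate against its exact density. The cost of an unusually large order statistic then offsets the Bernstein correction.

The other trimmed tail is handled by a quadratic majorant of a clipped exponential (Lemma \ref{lem:Lambda}). This combines Bennett's argument \cite{Bennett} with the inequality behind Catoni's narrowest influence function \cite{Catoni}, where the constant $\log2$ also appears. The threshold $x^2/6$ in Theorem \ref{thm:explicit} matches the weight $\frac13\log(1/\alpha)$ removed by the estimator of \cite{LV}.

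For Theorem \ref{thm:clt}, we place the trimmed sum between two i.i.d.\ sums. This refines the comparison between trimming and truncation used in \cite{LM21,OR}.

\subsection{Related work}

Sub-Gaussian estimators are studied in \cite{Catoni,DLLO} and surveyed in \cite{LM19}. The survey obtains the radius $9\sigma\sqrt{\log(8/\alpha)/n}$ for a sample-splitting variant of the trimmed mean that uses $2n$ points. Order-optimal bounds for a large family of related estimators are in \cite{CRO}. To our knowledge, (\ref{eq:OOR}) was the best explicit bound for $\TM_{n,k}$ under finite variance alone; it is the one used in \cite{LR}. Van Parys and Zwart \cite{PZ} find the optimal error exponents over all estimators when a moment bound is known. Their least favourable laws also have at most three atoms.

Moderate deviations for intermediate trimmed means are studied by Gribkova \cite{Gribkova}. Results for other statistics include \cite{JSW} for self-normalized sums, \cite{GSS} for means truncated at a deterministic level, and \cite{CLX} for Catoni's estimator. Theorem \ref{thm:range} places no restriction on those statistics. The second part of Theorem \ref{thm:cont} is a standard two-point argument; see \cite{CSS} for the order $(1-2\epsilon)^{-1/2}$ near the breakdown point.

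\subsection{Organization}

Section \ref{sec:prelim} fixes notation and recalls facts about i.i.d.\ sums. Section \ref{sec:D} studies the function $D$. Sections \ref{sec:sg}, \ref{sec:clt} and \ref{sec:cont} prove the results of \S\ref{sub:sg}, \S\ref{sub:clt} and \S\ref{sub:cont}, respectively. The Appendix proves a Cram\'er-type lemma.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $a_+:=\max\{a,0\}$ and $\phi(y):=e^y-1-y$. For integers $k_1,k_2\ge0$ with $k_1+k_2<n$, the asymmetrically trimmed mean is
\[\TM_{n,k_1,k_2}:=\frac1{n-k_1-k_2}\sum_{i=k_1+1}^{n-k_2}X_{(i)}.\]
The case $\sigma=0$ is trivial, so in proofs of upper bounds we assume $\mu=0$ and $\sigma=1$. Left tails follow from right tails on replacing $X_i$ by $-X_i$.

\subsection{Sums of i.i.d.\ random variables}

We use Bernstein's inequality \cite[\S2.8]{BLM}: if $W$ is a sum of independent variables with values in $[0,M]$ and $W$ has variance at most $v$, then
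\begin{equation}\label{eq:bern}
\Pr{|W-\Ex W|>s}\le2\exp\left(-\frac{s^2}{2v+2Ms/3}\right)\qquad(s>0).
\end{equation}
We also need a form of Cram\'er's theorem, and the standard estimate
\begin{equation}\label{eq:mills}
\frac{1-\Phi(x+u)}{1-\Phi(x)}=1+O(|u|(1+x))\qquad(x\ge0,\ |u|(1+x)\le1).
\end{equation}

\begin{lemma}[Proof in Appendix \ref{app}]\label{lem:cramer}
There is a universal $C$ such that the following holds. Let $z\ge-1$, and let $Z_1,\dots,Z_n$ be i.i.d.\ with mean $0$, variance $1$ and $(1+|z|)|Z_1|\le10\sqrt n$. If $\rho:=(1+|z|)^3\,\Ex{|Z_1|^3}/\sqrt n\le1/C$, then
\[\left|\frac{\Pr{Z_1+\dots+Z_n>z\sqrt n}}{1-\Phi(z)}-1\right|\le C\rho.\]
\end{lemma}

\section{The function $D$}\label{sec:D}

\subsection{A quadratic majorant}

\begin{lemma}\label{lem:Lambda}
\begin{enumerate}
\item $\Lambda$ is increasing on $\R$. For $y\ge0$ we have $1/3\le\Lambda'(y)/\Lambda(y)\le1$ and $(1-y/3)\Lambda(y)\le2$.
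\item The function $\lambda g(\lambda)$ is decreasing, and $\lambda g(\lambda)\le1+\frac1{2(\lambda-1)}$.
\item If $y\ge0$ and $\lambda\ge\Lambda(y)$, then for all $z\in\R$,
\[\exp\bigl(\max\{-g(\lambda),\min\{z,y\}\}\bigr)\le1+z+\lambda z^2/4.\]
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\Lambda(y)=4\int_0^1(1-s)e^{sy}\,ds$. So $\Lambda$ is increasing, and $\Lambda'/\Lambda$ is the mean of the density on $[0,1]$ proportional to $(1-s)e^{sy}$. This mean increases with $y$ and equals $1/3$ at $y=0$. Also $\Lambda(y)=4\sum_{j\ge0}y^j/(j+2)!$ and $(j+2)!\ge2\cdot3^j$. This proves the first item. The second follows from $\lambda g(\lambda)=\sum_{j\ge1}\lambda^{1-j}/j$.

In the third item, the minimum of the quadratic is $1-1/\lambda=e^{-g(\lambda)}$. For $z\le y$ we have $e^z=1+z+\Lambda(z)z^2/4\le1+z+\lambda z^2/4$. For $z>y$, the quadratic is at least its value at $y$, hence at least $e^y$.
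\end{proof}

\subsection{Solving the maximization}

For $y\ge0$, with $\Lambda=\Lambda(y)$, define
\[G_\ell(y):=\Lambda\,(\ell-y+g(\Lambda)),\qquad h(y):=y+\frac\Lambda{\Lambda'}+\frac1{\Lambda-1}-g(\Lambda).\]
Since $g'(\lambda)=-1/(\lambda(\lambda-1))$, we have
\begin{equation}\label{eq:Gprime}
G_\ell'(y)=\Lambda'(y)\,(\ell-h(y)),\qquad h(0)=4-\log2.
\end{equation}

\begin{lemma}\label{lem:h}
$h'(y)\ge1/6$ for all $y\ge0$.
\end{lemma}
\begin{proof}
Differentiation gives
\[h'=2-\frac{\Lambda\Lambda''}{(\Lambda')^2}-\frac{\Lambda'}{\Lambda(\Lambda-1)^2}.\]
The first fraction is at most $3/2$, because
\[3(\Lambda')^2-2\Lambda\Lambda''=\frac{32e^y}{y^5}\,(y\sinh y-4\cosh y+4+y^2)=\frac{32e^y}{y^5}\sum_{j\ge3}\frac{(2j-4)y^{2j}}{(2j)!}\ge0.\]
Next, $\Lambda-\Lambda'=4\int_0^1(1-s)^2e^{sy}\,ds\ge4/3$, and $\Lambda-4/3\le\frac23(\Lambda-1)^2$ since $\Lambda\ge2$. So the second fraction is at most $2/(3\Lambda)\le1/3$.
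\end{proof}

Let $y_\ell:=0$ if $\ell\le4-\log2$, and otherwise let $y_\ell>0$ solve $h(y_\ell)=\ell$. By (\ref{eq:Gprime}) and Lemma \ref{lem:h}, $y_\ell$ is the unique maximizer of $G_\ell$, and it is continuous in $\ell$. Thus $D(\ell)=G_\ell(y_\ell)$ for $\ell\ge1-\log2$. In particular, $D(\ell)=2\ell+2\log2$ on $[1-\log2,4-\log2]$, and $D$ is continuous on $(0,+\infty)$.

\begin{proposition}\label{prop:min}
The minimum of $D(\ell)/\ell$ is $C_*^2$. It is attained only at $\ell_*:=h(y_*)$.
\end{proposition}
\begin{proof}
The equation for $y_*$ is equivalent to $y=g(\Lambda(y))$. The right side decreases from $\log2$, so there is a unique root, and it lies in $(0,\log2)$. It satisfies $\Lambda(y_*)=C_*^2<\Lambda(\log2)<3$. For $\ell\ge1-\log2$ we get $D(\ell)\ge G_\ell(y_*)=C_*^2\ell$, with equality exactly when $y_\ell=y_*$. For smaller $\ell$, $D(\ell)/\ell>1/\ell>3$.
\end{proof}

The upper bounds need a quantitative form of the maximization.

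\begin{proposition}\label{prop:slack}
For each $\ell>0$ there is $\lambda_0\ge2$ such that, with $\lambda(y):=\max\{\lambda_0,\Lambda(y)\}$,
\begin{equation}\label{eq:slack}
\frac{D(\ell)}{\lambda(y)}+y-g(\lambda(y))-\ell\ \ge\ \frac12\,\phi\left(\frac{y_\ell-y}3\right)\qquad\text{for all }y\ge0.
\end{equation}
\end{proposition}
\begin{proof}
If $\ell\ge1-\log2$, take $\lambda_0=2$. The left side of (\ref{eq:slack}) is then $(G_\ell(y_\ell)-G_\ell(y))/\Lambda(y)$. The following inequalities hold on either side of $y_\ell$, with oriented integrals:
\begin{align*}
G_\ell(y_\ell)-G_\ell(y)&\ge\frac16\int_{y_\ell}^y\Lambda'(s)(s-y_\ell)\,ds=\frac16\int_{y_\ell}^y(\Lambda(y)-\Lambda(s))\,ds\\
&\ge\frac{\Lambda(y)}6\int_{y_\ell}^y\bigl(1-e^{(s-y)/3}\bigr)\,ds=\frac{\Lambda(y)}2\,\phi\left(\frac{y_\ell-y}3\right).
\end{align*}
The first uses (\ref{eq:Gprime}) and Lemma \ref{lem:h}. The second uses $\Lambda'/\Lambda\ge1/3$.

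If $\ell<1-\log2$, let $w=D(\ell)\in(1,2)$ and $\lambda_0=w/(w-1)$. Then $g(\lambda_0)=\log w$ and $D(\ell)=\lambda_0(\ell+g(\lambda_0))$. By Lemma \ref{lem:Lambda}, $\lambda g(\lambda)$ is decreasing and $\lambda(y)\le\lambda_0e^y$. So the left side of (\ref{eq:slack}) is at least
\[y-\ell\,\bigl(1-\lambda_0/\lambda(y)\bigr)\ge(1-\ell)y\ge y/6\ge\tfrac12\phi(-y/3).\qedhere\]
\end{proof}

\section{Sub-Gaussian concentration}\label{sec:sg}

\subsection{A master inequality}

\begin{theorem}\label{thm:master}
Let $k_1\ge0$, $1\le k_2\le n/2$, $k_1+k_2<n$, $0<A<n$ and $L>0$. Fix $\lambda_0\ge2$ and put $\lambda(y):=\max\{\lambda_0,\Lambda(y)\}$. Suppose $\Delta:[0,+\infty)\to[0,+\infty)$ is continuous and convex, and
\begin{equation}\label{eq:hyp}
\frac A{\lambda(y)}+k_2y-k_1g(\lambda(y))\ge L+\Delta(y)\qquad\text{for all }y\ge0.
\end{equation}
Then
\[\Pr{\TM_{n,k_1,k_2}-\mu>\sigma\sqrt{\frac A{n-A}}}\le\left(1+\sqrt{\frac{k_2}\pi}\int_0^\infty e^{-\Delta(y)}\,dy\right)e^{-L}.\]
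\end{theorem}
\begin{proof}
Put $t:=\sqrt{A/(n-A)}$ and $\tau:=t^2/(1+t^2)=A/n$. The variables $Y_i:=X_i-t$ have mean $-t$ and second moment $1+t^2$. The event $E$ to be bounded is that the retained $Y_i$ have positive sum.

We may write $Y_i=Q(U_i)$, with $Q$ nonincreasing and the $U_i$ i.i.d.\ uniform on $(0,1)$. The order statistic $U_{(k_2)}$ has density
\[\pi(u):=k_2\binom n{k_2}u^{k_2-1}(1-u)^{n-k_2}.\]
Given $U_{(k_2)}=u$, the $n-k_2$ larger $U_i$ are, up to ordering, i.i.d.\ uniform on $(u,1)$. The retained $Y_i$ are the corresponding values of $Q$, with the $k_1$ smallest removed.

\smallskip\noindent\underline{Step 1: a conditional Chernoff bound.}
Fix $u$ and let $b:=Q(u)$. If $b\le0$, then $E$ is impossible. Otherwise, there is a unique $y>0$ with $y\lambda(y)=2tb/(1+t^2)$. Write $\lambda=\lambda(y)$ and set
\[\theta:=\frac yb=\frac{2t}{(1+t^2)\lambda},\qquad\psi(z):=\max\{-g(\lambda),\min\{z,y\}\}.\]
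By Lemma \ref{lem:Lambda},
\[\Ex{e^{\psi(\theta Y_1)}}\le1-\theta t+\frac\lambda4\theta^2(1+t^2)=1-\frac\tau\lambda=:M.\]
For $s<u$ we have $\theta Q(s)\ge y$, so $\psi(\theta Q(s))=y$. Therefore
\[0<\int_u^1e^{\psi(\theta Q(s))}\,ds\le M-ue^y.\]
For $s>u$ we have $\psi(\theta Q(s))=\max\{-g(\lambda),\theta Q(s)\}$. Bound this from below by $-g(\lambda)$ for the $k_1$ removed points, and by $\theta Q(s)$ for the retained points. On $E$, this gives $\sum_{i>k_2}\psi(\theta Q(U_{(i)}))>-k_1g(\lambda)$. Markov's inequality yields
\begin{equation}\label{eq:cond}
\Pr{E\mid U_{(k_2)}=u}\le e^{k_1g(\lambda)}\left(\frac{M-ue^y}{1-u}\right)^{n-k_2}.
\end{equation}

\noindent\underline{Step 2: absorbing the density.}
Let $f(s):=k_2\binom n{k_2}e^{k_2s}(1-e^s)_+^{n-k_2}$, which is the density of $\log U_{(k_2)}$. Let $\zeta(y):=y-\log(1-\tau/\lambda(y))$, so that $ue^y/M=e^{\log u+\zeta(y)}$. Multiplying (\ref{eq:cond}) by $u\pi(u)$ gives
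\[u\,\pi(u)\,\Pr{E\mid U_{(k_2)}=u}\le e^{k_1g(\lambda)-k_2y}\,M^n\,f(\log u+\zeta(y)).\]
Since $M^n\le e^{-A/\lambda}$, assumption (\ref{eq:hyp}) and the substitution $s=\log u$ give
\begin{equation}\label{eq:supconv}
\Pr E\le e^{-L}\int_\R\ \sup_{y\ge0}\,f(s+\zeta(y))\,e^{-\Delta(y)}\,ds.
\end{equation}

\noindent\underline{Step 3: the integral.}
The function $\zeta$ is $1$-Lipschitz, because almost everywhere
\[\zeta'=1-\frac{\lambda'}\lambda\cdot\frac\tau{\lambda-\tau}\in[0,1].\]
The density $f$ is log-concave. By Stirling's formula and $k_2\le n/2$, its maximum satisfies
\[f_*=k_2\binom n{k_2}\Bigl(\frac{k_2}n\Bigr)^{k_2}\Bigl(1-\frac{k_2}n\Bigr)^{n-k_2}\le\sqrt{\frac{k_2n}{2\pi(n-k_2)}}\le\sqrt{\frac{k_2}\pi}.\]
For $0<a<f_*$, the sets $I_a:=\{f>a\}$ and $J_a:=\{e^{-\Delta}>a/f_*\}$ are intervals. If the integrand in (\ref{eq:supconv}) exceeds $a$ at $s$, then $s\in I_a-\zeta(J_a)$. This set is an interval of length at most $|I_a|+|J_a|$. Integrating over $a\in(0,f_*)$ bounds the integral in (\ref{eq:supconv}) by $\int f+f_*\int_0^\infty e^{-\Delta}$, as required.
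\end{proof}

\subsection{Proofs of the upper bounds}\label{sub:upper}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $k_1=k_2=k$, $L=x^2/2$ and $\ell=L/k$. By Proposition \ref{prop:slack}, (\ref{eq:hyp}) holds with $\Delta(y)=a\,\phi((y_\ell-y)/3)$, where $a:=k/2$. The substitution $v=e^{(y_\ell-y)/3}$ and Stirling's bound for $\Gamma$ give
\[\int_0^\infty e^{-\Delta(y)}\,dy\le3e^a\int_0^\infty v^{a-1}e^{-av}\,dv=\frac{3e^a\,\Gamma(a)}{a^a}\le6\sqrt{\frac\pi k}\;e^{1/(6k)}.\]
The prefactor in Theorem \ref{thm:master} is thus at most $1+6e^{1/6}<9$.
\end{proof}

The next proposition gives Theorem \ref{thm:explicit}, and will be used again for contaminated samples.

\begin{proposition}\label{prop:asym}
Let $k_1,k_2$ be as in Theorem \ref{thm:master}, with $k_2-\sqrt{k_2/\pi}\ge x^2/6>0$. If $\lambda_0\ge2$ and $\lambda_0\,(x^2/2+k_1g(\lambda_0))\le A<n$, then
\[\Pr{\TM_{n,k_1,k_2}-\mu>\sigma\sqrt{A/(n-A)}}\le2e^{-x^2/2}.\]
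\end{proposition}
\begin{proof}
Let $L=x^2/2$. Lemma \ref{lem:Lambda} gives $(1-y/3)\lambda(y)\le\lambda_0$ and $\lambda(y)g(\lambda(y))\le\lambda_0g(\lambda_0)$. Hence $A/\lambda(y)\ge(1-y/3)L+k_1g(\lambda(y))$. This is (\ref{eq:hyp}) with $\Delta(y)=(k_2-L/3)y$, and the prefactor is $1+\sqrt{k_2/\pi}/(k_2-L/3)\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Apply Proposition \ref{prop:asym} to both tails, with $k_1=k_2=k$ and $\lambda_0=2$. For the last assertion let $k=\lceil x^2/2\rceil$, so that $k-\sqrt{k/\pi}\ge k/3\ge x^2/6$. In the range of (\ref{eq:OOR}),
\[A\le(1+\log2)x^2+2\log2\le(1+\log2)(x^2+2)\le0.291\,n.\]
Therefore $\sqrt{A/(n-A)}\le1.188\sqrt{A/n}\le(1.4+1.55x)/\sqrt n$.
\end{proof}

\begin{remark}
For $k_1=0$, Proposition \ref{prop:asym} gives the radius $\sigma x/\sqrt{n-x^2}$, which is that of Catoni's known-variance estimator \cite[Proposition 2.4]{Catoni}. In Theorem \ref{thm:explicit}, the excess $2k\log2$ in each tail comes entirely from trimming the opposite tail.
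\end{remark}

\subsection{Extremal laws and proof of Theorem \ref{thm:sharp}}\label{sub:lower}

Write $H(m,w):=m\log(m/w)-m+w$. For $b,w,w'>0$, define
\[\mathsf{cost}:=H(1+w+wb,\,w)+H(1,w'),\qquad\mathsf{value}:=wb^2+w'.\]

\begin{lemma}\label{lem:three}
Fix $b,w,w'>0$ and let $k\to+\infty$ with $k=o(n)$. Let $X_1$ equal $b$ with probability $wk/n$, equal $-1$ with probability $w'k/n$, and equal $0$ otherwise. Then
\[\Pr{\TM_{n,k}-\mu\ge\sigma\sqrt{\mathsf{value}\cdot k/n}}\ge\exp(-k\cdot\mathsf{cost}-o(k)).\]
\end{lemma}
\begin{proof}
Let $m:=1+w+wb$ and $i:=\lceil mk\rceil$. Consider the event that exactly $i$ sample points equal $b$ and exactly $k$ equal $-1$. By Stirling's formula, its probability is
\[\frac{n!}{i!\,k!\,(n-i-k)!}\Bigl(\frac{wk}n\Bigr)^i\Bigl(\frac{w'k}n\Bigr)^k\Bigl(1-\frac{(w+w')k}n\Bigr)^{n-i-k}=e^{-k\cdot\mathsf{cost}+o(k)}.\]
On this event, $\TM_{n,k}\ge(m-1)kb/n$. Since $\mu=(wb-w')k/n$, we get $\TM_{n,k}-\mu\ge\mathsf{value}\cdot k/n$. Finally, $\sigma^2\le\Ex{X_1^2}=\mathsf{value}\cdot k/n$.
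\end{proof}

\begin{lemma}\label{lem:dual}
For every $\ell>0$, the point $(\ell,D(\ell))$ is a limit of pairs $(\mathsf{cost},\mathsf{value})$.
\end{lemma}
\begin{proof}
Suppose first that $\ell\le4-\log2$. Take $w'=\min\{2,D(\ell)\}$ and $c:=\ell-H(1,w')\ge0$. Then $D(\ell)=w'+2c$. For $\eta>0$, take $b=\sqrt{2(c+\eta)/w}$. The value is $D(\ell)+2\eta$, and the cost tends to $\ell+\eta$ as $w\to+\infty$.

If $\ell>4-\log2$, put $y=y_\ell>0$, evaluate $\Lambda$ and $\Lambda'$ at $y$, and take
\[b=\frac{y\Lambda}2,\qquad w=\frac4{y^2\Lambda'},\qquad w'=\frac\Lambda{\Lambda-1}.\]
Since $\Lambda'=4(e^y-1-b)/y^2$, we have $1+w+wb=we^y$. Also $w\phi(y)=\Lambda/\Lambda'$ and $wby=2\Lambda/\Lambda'$. Therefore
\[H(we^y,w)=y(1+w+wb)-w(\phi(y)+y)=y+\frac\Lambda{\Lambda'},\qquad H(1,w')=\frac1{\Lambda-1}-g(\Lambda).\]
Thus $\mathsf{cost}=h(y)=\ell$, and
\[\mathsf{value}=\Lambda\left(\frac\Lambda{\Lambda'}+\frac1{\Lambda-1}\right)=\Lambda\,(\ell-y+g(\Lambda))=D(\ell).\qedhere\]
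\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We drop the index $n$ from $k_n,L_n,\alpha_n$.

\smallskip\noindent\underline{Case $0<\ell<+\infty$.}
Apply Theorem \ref{thm:main} to both tails with $x^2/2=L+\log18$. Since $D$ is continuous, $A=(1+o(1))LD(\ell)/\ell=o(n)$. This proves the upper bound.

For the lower bound, Lemma \ref{lem:dual} and the continuity of $D$ provide parameters with $\mathsf{cost}<\ell$ and $\mathsf{value}$ arbitrarily close to $D(\ell)$. For large $n$, the probability in Lemma \ref{lem:three} then exceeds $e^{-L}=\alpha$. Hence $r_{n,k}(\alpha)\ge\sqrt{\mathsf{value}\cdot k/n}$.

\smallskip\noindent\underline{Case $\ell=0$.}
Fix $w>0$. Let $X_1=-1$ with probability $wL/n$, and $X_1=0$ otherwise. By Markov's inequality, with probability tending to $1$ at most $k$ points are nonzero. In that event, $\TM_{n,k}-\mu=wL/n\ge\sigma\sqrt{wL/n}$. As $w$ is arbitrary, the limit is $+\infty$.

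\smallskip\noindent\underline{Case $\ell=+\infty$.}
Fix $s\ge2$, and put $w=e^{-s}$ and $m=1/(2s)$. Then $H(m,w)\le1/2+w<1$. Let $X_1=1$ with probability $wL/n$, and $X_1=0$ otherwise. The sample contains exactly $\lceil mL\rceil$ ones with probability $e^{-LH(m,w)+o(L)}$, which exceeds $\alpha$ for large $n$. In that event, $\TM_{n,k}-\mu\ge(m-w-o(1))L/n$, while $\sigma\le\sqrt{wL/n}$. So the lower limit is at least $(m-w)/\sqrt w$, which tends to $+\infty$ with $s$.

\smallskip
Proposition \ref{prop:min} identifies the minimum of the limit. The assertion on $\min_kr_{n,k}(\alpha)$ follows by taking $k=\lceil L/\ell_*\rceil$ for the upper bound, and by passing to subsequences on which $L/k$ converges in $[0,+\infty]$ for the lower bound.
\end{proof}

\section{Gaussian approximation}\label{sec:clt}

\subsection{Proof of Theorem \ref{thm:clt}}\label{sub:cltproof}

Here $C,c$ and implicit constants depend only on $p$, and $\gamma$ is small in terms of $p$. Put
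\[\bar x:=1+x,\qquad\theta:=\frac{\bar x}{\sqrt n},\qquad B:=\kappa\Bigl(\frac nk\Bigr)^{1/p},\qquad B':=B\Bigl(\frac k{\sqrt\gamma}\Bigr)^{1/p},\qquad\eta:=\frac\gamma{\bar x^2}.\]
Then $1\le B\le B'$, and
\begin{equation}\label{eq:scales}
\theta B=\frac\gamma k,\qquad\theta B'=\gamma^{1-\frac1{2p}}k^{\frac1p-1}\le1,\qquad n\theta^2=\bar x^2\le Ck\log k.
\end{equation}
In particular $\theta\le\gamma/k$, so $k/n=k\theta^2/\bar x^2\le\eta$ and $x^2/n\le\theta^2\le C\eta$. Let $Y_i:=\max\{-B',\min\{X_i,B'\}\}$.

\smallskip\noindent\underline{Step 1: moments.}
Since $\Ex{|X_1|^p}\le\kappa^p=kB^p/n$,
\begin{equation}\label{eq:tails}
n\theta^r\,\Ex{|X_1|^r\mathbf 1_{\{|X_1|>B\}}}\le k(\theta B)^r=\gamma^rk^{1-r}\qquad(r=1,2),
\end{equation}
and $n\theta^p\,\Ex{|Y_1|^p}\le\gamma^pk^{1-p}$. We claim that
\begin{equation}\label{eq:third}
\rho:=n\theta^3\,\Ex{|Y_1|^3}\le C\gamma^{1+1/p}k^{-2/p}.
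\end{equation}
If $p\le3$, then $\theta|Y_1|\le1$ gives $\rho\le\gamma^pk^{1-p}$. If $p>3$, H\"older's inequality and (\ref{eq:scales}) give
\[\rho\le(n\theta^2)^{\frac{p-3}{p-2}}\,(\gamma^pk^{1-p})^{\frac1{p-2}}\le C\gamma^{\frac p{p-2}}k^{-\frac2{p-2}}\log k.\]
Either bound implies (\ref{eq:third}).

\smallskip\noindent\underline{Step 2: a good event.}
Let $\mathcal G$ be the event that
\[\#\{i:|X_i|>B'\}\le k\qquad\text{and}\qquad\theta^2\Bigl|\sum_i\bigl(Y_i^2-\Ex{Y_i^2}\bigr)\Bigr|\le\gamma.\]
We have $\Pr{|X_1|>B'}\le\sqrt\gamma/n$. So the first condition fails with probability at most $(e\sqrt\gamma/k)^{k+1}\le e^2\gamma k^{-k}$.

For the second condition, apply (\ref{eq:bern}) with $M=(\theta B')^2$ and $v=\theta B'\rho\ge n\theta^4\Ex{Y_1^4}$. By (\ref{eq:scales}) and (\ref{eq:third}),
\[v+M\gamma\le C\gamma^{2+\frac1{2p}}\bigl(k^{-1-\frac1p}+k^{-2+\frac2p}\bigr)\le\frac{C\gamma^{2+\frac1{2p}}}{k\log k}.\]
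So it fails with probability at most $2\exp(-c\gamma^{-1/(2p)}k\log k)\le2\gamma k^{-k}$. Since $k^{-k}\le e^{-x^2}\le C(1-\Phi(x))$, we conclude that
\begin{equation}\label{eq:good}
\Pr{\mathcal G^c}\le C\gamma\,(1-\Phi(x)).
\end{equation}

\noindent\underline{Step 3: removing the normalization.}
On $\mathcal G$ we have $X_{(i)}=Y_{(i)}$ for $k<i\le n-k$. By (\ref{eq:scales}) and (\ref{eq:tails}), on $\mathcal G$,
\[\theta^2\Bigl|\sum_{i=k+1}^{n-k}X_{(i)}^2-n\Bigr|\le\gamma+\gamma^2/k+2k(\theta B')^2\le4\gamma.\]
Hence $V^2:=(n-2k)^{-1}\sum_{i=k+1}^{n-k}X_{(i)}^2=1+O(\eta)$ on $\mathcal G$. As $\hat\sigma_{n,k}^2=V^2-\TM_{n,k}^2\le V^2$, this and (\ref{eq:good}) prove the last assertion of the theorem. The same identity shows that
\[\sqrt n\,\TM_{n,k}>x\hat\sigma_{n,k}\iff\sqrt n\,\TM_{n,k}>\frac{xV}{\sqrt{1+x^2/n}}.\]
Let $S:=(n-2k)\TM_{n,k}$. On $\mathcal G$, for either choice of $s$, the event in (\ref{eq:ratio}) thus has the form $\{S/\sqrt n>x+O(\gamma/\bar x)\}$, with a deterministic bound on the error term.

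\smallskip\noindent\underline{Step 4: two i.i.d.\ sums.}
Put $Z_i^\pm:=Y_i\pm(|Y_i|-B)_+$. Each of the $2k$ removed values satisfies $|Y_i|\le B+(|Y_i|-B)_+$. So on $\mathcal G$,
\[\sum_iZ_i^--2kB\le S\le\sum_iZ_i^++2kB,\qquad\text{where}\quad\frac{2kB}{\sqrt n}=\frac{2\gamma}{\bar x}.\]
We have $Z_1^\pm=X_1$ when $|X_1|\le B$, and always $|Z_1^\pm|\le2|Y_1|\le2|X_1|$. By (\ref{eq:tails}), $\sqrt n\,|\Ex{Z_1^\pm}|\le3\gamma/\bar x$, and the variance of $Z_1^\pm$ is $1+O(\eta)$.

Let $W^\pm$ be the sum $\sum_iZ_i^\pm$ standardized to mean $0$ and variance $1$. The probability in (\ref{eq:ratio}) then lies between
\[\Pr{W^->x+C\gamma/\bar x}-\Pr{\mathcal G^c}\qquad\text{and}\qquad\Pr{W^+>x-C\gamma/\bar x}+\Pr{\mathcal G^c}.\]
Lemma \ref{lem:cramer} applies to $W^\pm$, because $\theta|Z_1^\pm|\le2\theta B'$ is small and the third-moment quantity there is $O(\rho)=O(\gamma)$. By that lemma, (\ref{eq:mills}) and (\ref{eq:good}), both bounds equal $(1+O(\gamma))(1-\Phi(x))$.\qed

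\subsection{Proof of Theorem \ref{thm:range}}\label{sub:rangeproof}

The definition of $R_n$ is chosen so that
\begin{equation}\label{eq:Rn}
x\,\Bigl(\frac{x^2}{\log n}\Bigr)^{1-1/p}n^{1/p-1/2}=\Bigl(\frac x{R_n}\Bigr)^{3-2/p}.
\end{equation}

\noindent\underline{Sufficiency.}
By enlarging $x_n$, we may assume $x_n\ge n^a$ with $a:=(p-2)/(12p-8)$. Take $k_n=\lceil x_n^2/(a\log n)\rceil$. For large $n$ we have $\log k_n\ge a\log n$, so $k_n\log k_n\ge x_n^2$. By (\ref{eq:Rn}), $\gamma\to0$ uniformly for $x\le x_n$, and Theorem \ref{thm:clt} applies.

\smallskip\noindent\underline{Necessity.}
Suppose that $x_n\ge cR_n$ along a subsequence, for some $c>0$, and let $k=k_n$ be arbitrary. Put $x:=cR_n$ and $j:=\lceil x^2/(12p\log n)\rceil$, so that $j\to+\infty$ and $j=o(n)$. We may assume that either $k<j$ or $k\ge j$ along the whole subsequence. Let $\xi_i$ be i.i.d.\ uniform signs. Obtain $X_i$ from $\xi_i$ by independently replacing it, with probability $q$, by an outlier $\omega$.

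\emph{Suppose $k<j$.} Take $q=n^{-3p}$ and $\omega=n^2$. Then $\mu\to0$, $\sigma\to1$ and $\Ex{|X_1-\mu|^p}\to1$, so the law is eventually in $\mathcal P_{p,\kappa}$. If $X_1,\dots,X_{k+1}$ are all outliers, then $\TM_{n,k}\ge n-1>\mu+x\sigma/\sqrt n$. This has probability
\[q^{k+1}\ge n^{-3pj}=\exp\bigl(-x^2/4-O(\log n)\bigr)\gg1-\Phi(x).\]
So the ratio in (\ref{eq:ratio}) is unbounded.

\emph{Suppose $k\ge j$.} Fix $b>0$ with $1+b^p<\kappa^p$, and take $q=j/(2n)$ and $\omega=-bq^{-1/p}$. Then $\omega\to-\infty$, $\mu=q\omega\to0$, $\sigma^2=1+O(q\omega^2)\to1$ and $\Ex{|X_1-\mu|^p}\to1+b^p$. Again the law is eventually in $\mathcal P_{p,\kappa}$. By (\ref{eq:Rn}), $x\sqrt n\,|\mu|$ tends to a constant $c'>0$. Consequently,
\[x^2q\omega^2=\frac{(x\sqrt n\,\mu)^2}{nq}\to0,\qquad\frac{2jx}{\sqrt n}=\frac{4x\sqrt n\,|\mu|}{|\omega|}\to0.\]
It follows that
\[z:=x\sigma+\sqrt n\,\mu+\frac{2j}{\sqrt n}=x-\frac{c'+o(1)}x.\]

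With probability tending to $1$, and independently of the $\xi_i$, there are at most $j\le k$ outliers. In that event, changing them to $-1$ does not affect $\TM_{n,k}$, and gives a sample of signs with sum $S'\ge\sum_i\xi_i-2j$. When $S'\ge0$, this sample has trimmed mean $\min\{1,S'/(n-2k)\}\ge S'/n$. Therefore
\[\Pr{\TM_{n,k}-\mu>\frac{x\sigma}{\sqrt n}}\ge(1-o(1))\,\Pr{\sum_i\xi_i>z\sqrt n}=(e^{c'}+o(1))(1-\Phi(x)).\]
The last step uses Lemma \ref{lem:cramer}, which applies because $z=o(n^{1/6})$, and $1-\Phi(x)\sim e^{-x^2/2}/(x\sqrt{2\pi})$. As $e^{c'}>1$, the ratio does not tend to $1$.\qed

\section{Bounds under contamination}\label{sec:cont}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Changing at most $\lfloor\epsilon n\rfloor$ points moves the $i$-th order statistic to a value between $X_{(i-\lfloor\epsilon n\rfloor)}$ and $X_{(i+\lfloor\epsilon n\rfloor)}$. As in \cite[Proposition 3.3.2]{OOR}, every contamination therefore satisfies
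\[\TM_{n,j,m}\le\overline{X^\epsilon}_{n,k}\le\TM_{n,m,j}.\]
Take $\lambda_0:=2+\sqrt m/x$. By Lemma \ref{lem:Lambda},
\[\lambda_0\left(\frac{x^2}2+m\,g(\lambda_0)\right)\le x^2+\frac{x\sqrt m}2+m+\frac m{2(\lambda_0-1)}\le A.\]
Proposition \ref{prop:asym}, with $(k_1,k_2)=(m,j)$ and applied to both $X_i$ and $-X_i$, gives the stated bound. If $j=o(n)$, then $x^2\le6j=o(n)$ and $A/n\to2\epsilon$. This proves the first part.

For the second part, choose $0<\delta<\epsilon$ with $r<\sqrt{2\delta/(1-2\delta)}$. Let $P_\pm$ put mass $2\delta$ at $\pm1$ and the remaining mass at $0$. The means are $\pm2\delta$ and the common variance is $\sigma^2=2\delta(1-2\delta)$, so $r\sigma<2\delta$.

The adversary flips the sign of each nonzero point with probability $1/2$, and does nothing if this would change more than $\epsilon n$ points. The number of proposed flips is binomial with mean $\delta n$, so the exception has probability $o(1)$. Under both $P_+$ and $P_-$, the contaminated sample is thus within total variation $o(1)$ of the same i.i.d.\ sample. The two intervals $[\pm2\delta-r\sigma,\pm2\delta+r\sigma]$ are disjoint. Hence, under one of the two laws, the estimator misses the correct interval with probability at least $1/2-o(1)$.
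\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:cramer}}\label{app}

This is Cram\'er's classical tilting argument; see \cite[Chapter VIII]{Petrov}. For $|z|\le1$, the lemma is the Berry--Esseen theorem. Let $z>1$, $u:=z/\sqrt n$ and $\beta:=\Ex{|Z_1|^3}\ge1$. Since $|uZ_1|\le10$, Taylor's formula gives
\[M:=\Ex{e^{uZ_1}}=1+\frac{u^2}2+O(u^3\beta),\qquad\text{so}\quad M^n=e^{z^2/2+O(\rho)}.\]
Under the law tilted by $e^{uZ_1}/M$, the variable $Z_1$ has mean $u+O(u^2\beta)$, variance $1+O(u\beta)$ and third absolute central moment $O(\beta)$. By the Berry--Esseen theorem, the tilted law of $W:=n^{-1/2}\sum_iZ_i-z$ is within Kolmogorov distance $O(z^2\beta/\sqrt n)=O(\rho/z)$ of the standard Gaussian. The function $w\mapsto e^{-zw}\mathbf 1_{\{w>0\}}$ has total variation $2$. Writing $\widetilde{\mathbb E}$ for the tilted expectation, we obtain
\[\Pr{W>0}=M^ne^{-z^2}\,\widetilde{\mathbb E}\left[e^{-zW}\mathbf 1_{\{W>0\}}\right]=e^{-z^2/2+O(\rho)}\left(e^{z^2/2}(1-\Phi(z))+O(\rho/z)\right).\]
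Since $e^{z^2/2}(1-\Phi(z))\ge c/z$ for a universal $c>0$, the lemma follows.\qed

\end{document}
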